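\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Of}{\mathscr{O}}
\newcommand{\Ef}{\mathscr{E}}
\newcommand{\Ff}{\mathscr{F}}
\newcommand{\If}{\mathscr{I}}
\newcommand{\Kf}{\mathscr{K}}
\newcommand{\Pf}{\mathscr{P}}
\newcommand{\Vf}{\mathscr{V}}
\newcommand{\Sgoth}{\mathfrak{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
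\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\LPC}{LPC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Mat}{Mat}

\title{Pseudocharacters of reductive groups are determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emerson and Morel identified V.~Lafforgue's $\GL_d$-pseudocharacters with
Chenevier's determinants. We extend this comparison to every split reductive
group $G$, connected or not, over any coefficient ring and with no prime
excluded. The $G$-pseudocharacters of a group $\Gamma$ are the determinants,
on one explicitly presented algebra, that satisfy a rank condition and a
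divided form of Newton's identities. In particular, they form a closed
subscheme of a scheme of determinants of the free product $\Gamma*F_2$.
\end{abstract}

\maketitle

A pseudocharacter of a group $\Gamma$ records the invariants of a
representation without requiring the representation to exist. The notion goes
back to Wiles (\cite{Wiles}) and Taylor (\cite{Taylor}), and two versions of it
behave well over all rings. A $d$-dimensional \emph{determinant} in the sense
of Chenevier (\cite{Chenevier}) is a single multiplicative polynomial law on
the group algebra of $\Gamma$. A \emph{$G$-pseudocharacter} in the sense of
V.~Lafforgue (\cite[Section~11]{Lafforgue}) makes sense for any reductive group
$G$, but it involves all the conjugation invariants of $G^n$ for all $n$.
Emerson and Morel proved in \cite[Theorem~4.1]{EM} that the corresponding
schemes $\Det_{\Gamma,d}$ and $\LPC_{\Gamma,G}$ are isomorphic when $G=\GL_d$.

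Less is known for other groups. Weidner (\cite{Weidner}) described
$G$-pseudocharacters by finitely many functions over fields of characteristic
$0$. Moakher and Quast (\cite{MQ}) defined symplectic determinants, and
identified them with symplectic pseudocharacters over $\Q$-algebras and over
reduced $\Z[1/2]$-algebras. For several classical groups, with characteristic
$2$ excluded in the orthogonal cases, all the invariants of $G^n$ come from a
representation $G\ra\GL_d$, so that $\LPC_{\Gamma,G}$ is closed in
$\Det_{\Gamma,d}$; see \cite{Zubkov}, \cite{MQ} and \cite{Quast}. This cannot
hold in general. Indeed, Larsen (\cite{Larsen}) found morphisms from finite
groups to even special orthogonal groups that are not conjugate, but have the
same character in every representation.

We show that determinants nevertheless suffice for every $G$ and in every
characteristic, once the group algebra is enlarged. Fix a tilting module $V$
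whose tensor powers contain all tilting modules as direct summands. Let
$E_k(\Gamma)$ be the algebra generated by the $G$-equivariant maps between
$V^{\otimes0},\ldots,V^{\otimes k}$ and by a copy of $\Gamma$ on each tensor
factor, with relations expressing that the diagonal action of $\Gamma$ commutes
with these maps (Definition~\ref{def_E}). It has a presentation in which no
relation involves more than two elements of $\Gamma$, and no knowledge of the
invariants of $G^n$ is needed to write it down. A morphism
$\rho:\Gamma\ra G(B)$ defines a representation of $E_k(\Gamma)$, hence a
determinant $D_\rho$. We call \emph{$G$-determinant} a determinant on
$E_k(\Gamma)$ for which the idempotent $e$ attached to $V^{\otimes0}$ has rank
one, and which satisfies a divided form of Newton's identities, read in a larger
algebra $E_{k'}$ (Definition~\ref{def_Gdet}). The $G$-determinants form an
affine scheme $\Det_{\Gamma,G}$.

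\begin{uthm}(See Theorem~\ref{thm_main}.)
Let $G$ be a split reductive group over $\Z$. There are integers $k\leq k'$
such that, for every group $\Gamma$, there is an isomorphism
$\alpha:\LPC_{\Gamma,G}\ra\Det_{\Gamma,G}$ over $\Z$ taking the pseudocharacter
$\Theta_\rho$ of any morphism $\rho$ to $D_\rho$. Moreover, every determinant on
$E_{k'}(\Gamma)$ for which $e$ has rank one gives rise to a
$G$-pseudocharacter, and $D_\rho$ gives rise to $\Theta_\rho$.
\end{uthm}

The theorem also holds for disconnected groups such as $L$-groups, with the
convention of \cite{Lafforgue} and \cite{Quast} that invariants are taken under
the identity component. It has the following consequence, which is an analogue
for all reductive groups of Donkin's theorem on invariants of matrices
(\cite{Donkin1}). We write $F_n$ for the free group of rank $n$.

\begin{uthm}(See Corollary~\ref{cor_F2}.)
Let $G$ be a split reductive group over $\Z$. There are a representation
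$\iota:G\ra\GL_d$ and two matrices $y_1,y_2\in\GL_d(\Z)$ such that, for all $n$,
the ring $\Of(G^n)^G$ is spanned over $\Z$ by the traces of the group words in
$\iota(g_1),\ldots,\iota(g_n),y_1,y_2$. For every group $\Gamma$, they define a
closed immersion $\LPC_{\Gamma,G}\ra\Det_{\Gamma*F_2,d}$.
\end{uthm}

The proof has two parts. The first identifies the functions on
$\LPC_{\Gamma,G}$ with closed diagrams of arbitrary width, and its ideas are
known. In characteristic $0$ it is the description of invariants by spin
networks or graphs (\cite{Baez}, \cite{Sikora}). The use of traces on tilting
modules in positive characteristic is due to Donkin (\cite{Donkin1},
\cite{Donkin2}), and a quantum version of the coend formula behind
Lemma~\ref{lemma_coend} appears in \cite[Section~4.2]{Skein}. The second part,
which is our main contribution, bounds the width of the diagrams and of the
relations between them, independently of $\Gamma$ and of the characteristic.
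It is inspired by Steinitz's lemma, according to which short vectors with sum
zero can be ordered so that their partial sums stay bounded.

Section~\ref{Tilt} collects what we need about tilting modules, and
Section~\ref{Det} defines $G$-determinants. In Section~\ref{LPC} we construct
$\alpha$ and carry out the first part of the proof. The second part occupies
Sections~\ref{Cut} and~\ref{Width}. The two theorems are deduced in
Section~\ref{Main}.

\section{Tilting modules}
\label{Tilt}

In the whole paper, $A$ is a principal ideal domain of characteristic $0$, and
$B$ denotes an arbitrary commutative $A$-algebra. We fix a split reductive group
$H$ over $A$, with connected fibers, and a group scheme $G$ that contains $H$ as
a normal subgroup and is the disjoint union of finitely many cosets $Hg$ with
$g\in G(A)$. We put $Q=G/H$. The theorems of the introduction are the case
$A=\Z$, $G=H$.

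Fix a split maximal torus of $H$ and a system of positive roots. For a dominant
weight $\lambda$, let $\Delta(\lambda)$ be the Weyl module and $\nabla(\lambda)$
the induced module, each with a fixed generator of its highest weight space. A
\emph{lattice} is an $H$-module that is free of finite rank over $A$. It is
\emph{good} if it has a filtration whose quotients are modules
$\nabla(\lambda)$, and \emph{tilting} if it and its dual are good. A set $\pi$ of
dominant weights is \emph{saturated} if it contains every dominant weight below
one of its elements. Then $O_\pi(Z)$ denotes the largest submodule of $Z$ whose
dominant weights lie in $\pi$.

We use the following standard facts, due mainly to Donkin, Koppinen, Mathieu and
Ringel; see \cite[II.4 and Chapters~A, B and E]{Jantzen}. They hold for all split
reductive groups, over $A$ or over a field.
\begin{itemize}
\item[(T1)] If $W^*$ and $Z$ are good, then $\Ext^i_H(W,Z)=0$ for $i>0$, and
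$\Hom_H(W,Z)$ is free and commutes with base change. The rank of
$\Hom_H(\Delta(\lambda),\nabla(\mu))$ is $\delta_{\lambda\mu}$.
\item[(T2)] Good lattices are stable under tensor products, direct summands,
twists by automorphisms of $H$ and restriction to Levi subgroups.
\item[(T3)] If $Z$ is good, so are $O_\pi(Z)$ and $Z/O_\pi(Z)$, and the former
collects the factors $\nabla(\lambda)$ with $\lambda\in\pi$. On good lattices,
$O_\pi$ is exact and commutes with base change. If $\xi$ is maximal in $\pi$,
there is an exact sequence
\[0\ra O_{\pi\setminus\{\xi\}}(Z)\ra O_\pi(Z)\ra
\Hom_H(\Delta(\xi),Z)\otimes\nabla(\xi)\ra0,\]
which in weight $\xi$ is the identification $O_\pi(Z)_\xi=\Hom_H(\Delta(\xi),Z)$.
\item[(T4)] For each dominant $\lambda$, there is a tilting lattice whose weights
are $\leq\lambda$ and in which $\lambda$ has multiplicity one. We write
$T(\lambda)$ for any such lattice.
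\item[(T5)] Let $H\times H$ act on $\Of(H)$ by
$((h_1,h_2)f)(h)=f(h_2^{-1}hh_1)$. For $\pi$ finite and saturated, the submodule
$O_\pi(\Of(H))$, formed for the first factor, is a good $H\times H$-lattice.
These submodules exhaust $\Of(H)$.
\end{itemize}

We say that a tilting lattice is \emph{full} for a finite saturated set $\pi$ if
its dominant weights lie in $\pi$ and it has a direct summand $T(\lambda)$ for
each $\lambda\in\pi$.

\begin{lemma}\label{lemma_cut}
Let $\pi$ be finite and saturated.
\begin{enumerate}
\item For any choice of the $T(\lambda)$, a good lattice with dominant weights in
$\pi$ is the quotient of a direct sum of $T(\lambda)$, $\lambda\in\pi$, by a good
sublattice.
\item Let $T$ be full for $\pi$ and $C=\End_H(T)$. If $W^*$ and $Z$ are good,
composition is an isomorphism
$\Hom_H(T,Z)\otimes_C\Hom_H(W,T)\ra\Hom_H(W,O_\pi(Z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
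By (T3), there is a surjection $T(\lambda)\ra\nabla(\lambda)$ with good kernel.
Point (i) follows by induction on the length of a filtration, since (T1) allows
us to lift these surjections. In (ii), we may replace $Z$ by $O_\pi(Z)$. Applying
(i) twice gives a presentation $T_1\ra T_0\ra Z\ra0$ by sums of summands of $T$,
which stays exact under $\Hom_H(T,-)$ and $\Hom_H(W,-)$. So we are reduced to the
obvious case $Z=T$.
\end{proof}

\begin{defi}
A \emph{tilting $G$-lattice} is a $G$-module whose restriction to $H$ is a tilting
lattice. It is a \emph{tilting generator} if every tilting lattice is an
$H$-equivariant direct summand of one of its tensor powers.
\end{defi}

Tilting generators exist. Let $\lambda_1,\ldots,\lambda_t$ generate the monoid of
dominant weights. We can choose each $T(\lambda)$ to be a tensor product of copies
of the $T(\lambda_j)$. For a tilting lattice, the surjection of
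Lemma~\ref{lemma_cut}(i) splits by (T1). Hence the $G$-module induced from
$A^2\oplus\bigoplus_jT(\lambda_j)$ is a tilting generator.

Let $T$ be full for $\pi$ and $C=\End_H(T)$. Let $H\times H$ act on $\End_A(T)$ by
$c\mapsto h_1ch_2^{-1}$ and trivially on $C$. We have a complex of good
$H\times H$-lattices
\[\Kf:\qquad C\otimes\End_A(T)\ra\End_A(T)\ra O_\pi(\Of(H))\ra0,\]
with maps $a\otimes c\mapsto ac-ca$ and $c\mapsto(h\mapsto\tr(hc))$.

\begin{lemma}\label{lemma_coend}
Let $\theta$ be an automorphism of $H$, and let $H$ act on $\Kf$ through
$h\mapsto(\theta(h),h)$. Then $(\Kf\otimes Z)^H$ is exact for every good lattice
$Z$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, $(\Kf\otimes Z)^H=(\Kf\otimes Z')^{H\times H}$, where
$Z'$ is induced from $Z$. By the tensor identity, $Z'$ is the tensor product of
$A\boxtimes Z$ and of a twist of $\Of(H)$, so it is an increasing union of good
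$H\times H$-lattices. By (T1), it is enough to treat the case where $Z'$ is
replaced by $\Delta(\lambda)^*\boxtimes\nabla(\mu)$. The cokernel of the first map
is then $\Hom_H(T,\nabla(\mu))\otimes_C\Hom_H(\Delta(\lambda),T)$. Evaluation at
$1\in H$ identifies the last term with
$\Hom_H(\Delta(\lambda),O_\pi(\nabla(\mu)))$ and the second map with composition.
We conclude by Lemma~\ref{lemma_cut}(ii).
\end{proof}

\section{Determinants of diagram algebras}
\label{Det}

Let $E$ be an associative $A$-algebra. A \emph{$B$-valued determinant of dimension
$d$} on $E$ is a multiplicative $A$-polynomial law $D:E\ra B$ that is homogeneous
of degree $d$. We write $D(1-tx)=\sum_i(-1)^i\Lambda_i(x)t^i$. Determinants are
represented by an affine scheme $\Det_{E,d}$. By Amitsur's formula, $D$ is
determined by the $\Lambda_i(x)$ for $x\in E$, and it is defined over the
subalgebra that they generate. See
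\cite[Proposition~1.6, Lemma~1.12 and Corollary~1.14]{Chenevier}.

We say that an idempotent $e\in E$ has \emph{rank one} for $D$ if $D(1-te)=1-t$.
In that case $z\mapsto D(z+1-e)$ is a multiplicative law on $eEe$ that is
homogeneous of degree $1$, hence linear, and it coincides with $\Lambda_1$. So
$\Lambda_1:eEe\ra B$ is a morphism of $A$-algebras.

From now on we fix a tilting generator $V$. Every group $\Gamma$ comes with a
morphism to $Q$. Morphisms between groups, and morphisms $\Gamma\ra G(B)$, are
required to lie over $Q$. For $G$-modules $M$ and $M'$, the group $Q$ acts on
$\Hom_H(M,M')$, and we write $c\mapsto{}^\gamma c$ for the resulting action of
$\gamma\in\Gamma$. It is trivial if $G=H$.

\begin{defi}\label{def_E}
For $0\leq k\leq\infty$, let $\Ef_k(\Gamma)$ be the $A$-linear category with
objects the symbols $V^{\otimes a}$, for integers $0\leq a\leq k$, generated by the
\emph{constants} $c\in\Hom_H(V^{\otimes a},V^{\otimes b})$ and by an endomorphism of
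$V^{\otimes a}$ for each element of $\Gamma^a$, with the following relations.
\begin{itemize}
\item[(E1)] Identities, linear combinations and composites of constants are the
usual ones, and $\Gamma^a$ acts on $V^{\otimes a}$.
\item[(E2)] Conjugation by a permutation of the factors of $V^{\otimes a}$ permutes
the factors of $\Gamma^a$ accordingly.
\item[(E3)] For $c\in\Hom_H(V^{\otimes a},V^{\otimes b})$, $\gamma\in\Gamma$ and
$\delta\in\Gamma^s$, with $a+s\leq k$ and $b+s\leq k$,
\[(\gamma,\ldots,\gamma,\delta)\circ(c\otimes\id_{V^{\otimes s}})=
({}^\gamma c\otimes\id_{V^{\otimes s}})\circ(\gamma,\ldots,\gamma,\delta).\]
\end{itemize}
The \emph{diagram algebra} $E_k(\Gamma)$ is the direct sum of all the morphism
modules of $\Ef_k(\Gamma)$, and $e\in E_k(\Gamma)$ is the identity of
$V^{\otimes0}$.
\end{defi}

We think of $k$ as the maximal number of strands in a diagram, and of
$eE_k(\Gamma)e$ as the algebra of closed diagrams. There are non-unital morphisms
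$E_k(\Gamma)\ra E_{k+1}(\Gamma)$, with colimit $E_\infty(\Gamma)$. For $k$ finite,
put $M_k=\bigoplus_{a\leq k}V^{\otimes a}$ and let $d_k$ be its rank. Then
$E_k(\Gamma)$ is generated by $\End_H(M_k)$ and by the elements $\gamma_{(1)}$ that
act by $(\gamma,1,\ldots,1)$ on each $V^{\otimes a}$ with $a\geq1$ and trivially on
$V^{\otimes0}$. A morphism $\rho:\Gamma\ra G(B)$ makes $E_k(\Gamma)$ act on
$M_k\otimes B$, and we denote by $D_\rho$ the determinant of this action.

Adding strands on the right defines functors
$-\otimes V^{\otimes s}:\Ef_k(\Gamma)\ra\Ef_{k+s}(\Gamma)$. Conjugating them by
permutations defines functors $V^{\otimes s}\otimes-$. The interchange law holds on
generators by (E1), (E2) and the case $\gamma=1$ of (E3). So $\Ef_\infty(\Gamma)$ is
a symmetric monoidal category. By splitting the constant idempotents, we extend it
to a rigid symmetric monoidal category $\Ef(\Gamma)$ whose objects are all the
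tilting lattices.

Realize $V^*$ as a direct summand of $V^{\otimes u}$, and put $l=(u+1)k$. Closing up
the strands defines a linear map
\[\Tr:E_k(\Gamma)\ra eE_l(\Gamma)e.\]
It sends an endomorphism $x$ of $V^{\otimes a}$ to
$\ev\circ(x\otimes\id_{V^{\otimes ua}})\circ\coev$, where $\ev$ and $\coev$ are the
duality maps of $V^{\otimes a}$, and it kills the morphisms between distinct
objects. If $\sigma\in\Sgoth_i$ has cycle lengths $n_1\geq\ldots\geq n_t$, we put
$\Tr^\sigma(x)=\Tr(x^{n_1})\cdots\Tr(x^{n_t})$.

\begin{defi}\label{def_Gdet}
Let $k'\geq l$. A \emph{$G$-determinant of $\Gamma$ of level $(k,k')$} is a
determinant $D$ of dimension $d_k$ on $E_k(\Gamma)$ with the following properties.
\begin{itemize}
\item[(GD1)] The idempotent $e$ has rank one.
\item[(GD2)] Let $\varphi:F\ra\Gamma$ be a morphism from a free group of finite rank,
and let $i\geq1$. If $x\in E_k(F)$ and $z\in eE_k(F)e$ satisfy
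\[i!\,z=\sum_{\sigma\in\Sgoth_i}\sgn(\sigma)\Tr^\sigma(x)
\quad\text{in }E_{k'}(F),\]
then $\Lambda_i(\varphi(x))=\Lambda_1(\varphi(z))$.
\end{itemize}
These equations define a closed subscheme $\Det_{\Gamma,G}$ of
$\Det_{E_k(\Gamma),d_k}$.
\end{defi}

For $i=1$, condition (GD2) says that traces can be computed by closing up strands.
For $i>1$ it is Newton's formula for $\Lambda_i$, with the division by $i!$ performed
before passing to $\Gamma$ and $B$.

\section{Pseudocharacters are evaluations of closed diagrams}
\label{LPC}

If $F$ is free on $\gamma_1,\ldots,\gamma_n$, the morphisms $F\ra G$ form a scheme
$G_F=Hg_1\times\ldots\times Hg_n$, where $g_j\in G(A)$ has the same image in $Q$ as
$\gamma_j$. Put $R_F=\Of(G_F)^H$, for the action by conjugation. A $B$-valued
\emph{$G$-pseudocharacter} of $\Gamma$ amounts to a compatible family of morphisms
$R_F\ra B$, indexed by the morphisms $F\ra\Gamma$ with $F$ free of finite rank; see
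\cite{Quast} and \cite[Section~8]{MQ} for this form of Lafforgue's definition. So
$\LPC_{\Gamma,G}$ is the spectrum of
\[R_\Gamma=\varinjlim_{F\ra\Gamma}R_F.\]
Evaluating invariants at $\rho:\Gamma\ra G(B)$ gives the pseudocharacter
$\Theta_\rho$. If $G=H$, this is the scheme of \cite{EM}, and its formation commutes
with every base change (\cite[Proposition~2.6]{EM}). In general it classifies the
pseudocharacters that lift the given morphism $\Gamma\ra Q$.

The indexing category has finite coproducts, so colimits of algebras or modules over
it are computed on the underlying sets. By Definition~\ref{def_E}, we also have
$E_k(\Gamma)=\varinjlim E_k(F)$.

\begin{prop}\label{prop_alpha}
For $k$ finite, there is a morphism
$\alpha_k:\LPC_{\Gamma,G}\ra\Det_{E_k(\Gamma),d_k}$, natural in $\Gamma$, such that
$\alpha_k(\Theta_\rho)=D_\rho$ for every $\rho:\Gamma\ra G(B)$.
\end{prop}

\begin{proof}
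For $F$ free, the universal morphism $F\ra G(\Of(G_F))$ gives a determinant on
$E_k(F)$. Its characteristic polynomials are $H$-invariant, because $H$ commutes with
the constants. So it is defined over $R_F$. These polynomial laws are natural in $F$,
and their colimit is a determinant $D^\univ:E_k(\Gamma)\ra R_\Gamma$. We set
$\alpha_k(\Theta)=\Theta\circ D^\univ$.
\end{proof}

\begin{ex}\label{ex_GL}
Definition~\ref{def_E} and Proposition~\ref{prop_alpha} make sense for any
representation $V$ of $G$. For the standard representation of $\GL_d$, we have
$E_1(\Gamma)=Ae\times A[\Gamma]$. The locus (GD1) is then $\Det_{\Gamma,d}$, and
$\alpha_1$ is the isomorphism of Emerson and Morel.
\end{ex}

The action of closed diagrams on $V^{\otimes0}$ defines in the same way a morphism of
algebras $\hol:eE_\infty(\Gamma)e\ra R_\Gamma$. For $z\in eE_k(\Gamma)e$, we have
$\Lambda_1^\univ(z)=\hol(z)$.

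\begin{prop}\label{prop_hol}
The morphism $\hol$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $\Gamma=F$ is free on $\gamma_1,\ldots,\gamma_n$. Let $U$ be a
tilting $G$-lattice, and choose $H$-maps $i:U\ra V^{\otimes a}$ and
$p:V^{\otimes a}\ra U$ with $pi=\id$. For $\gamma\in F$, put
$\gamma_U={}^\gamma p\circ(\gamma,\ldots,\gamma)\circ i$. By (E3), we have
$\gamma_{U'}\circ c={}^\gamma c\circ\gamma_U$ for every $H$-map $c:U\ra U'$. It follows
that $\gamma_U$ is independent of the choices, that
$\gamma_{U\otimes U'}=\gamma_U\otimes\gamma_{U'}$, and that $\gamma_{V^*}$ is the
transpose of $\gamma_V^{-1}$.

Given tilting $G$-lattices $U_1,\ldots,U_n$ with tensor product $U$, and a map
$c\in\Hom_H(U\otimes V^{\otimes a},U\otimes V^{\otimes b})$, let $\langle c\rangle$ be
the partial trace over $U$ of
\[(\gamma_{1,U_1}\otimes\ldots\otimes\gamma_{n,U_n}\otimes\id)\circ c.\]
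A composite of two such morphisms has the same form, with the lattices
$U_j\otimes U_j'$. Constants have this form, with all $U_j=A$. So does
$(\gamma_j,1,\ldots,1)$, with $U_j=V$ and $c$ a transposition, and so does its inverse,
with $U_j=V^*$ and $c=(\coev\circ\ev)\otimes\id$. Hence the $\langle c\rangle$ span
$E_\infty(F)$.

Now take $a=b=0$. Let $\pi$ be a finite saturated $Q$-stable set, and let $T$ be the
$G$-module induced from $\bigoplus_{\lambda\in\pi}T(\lambda)$, which is full for $\pi$.
If $\pi$ is large, the identity of each $U_j$ is a sum of $H$-maps that factor through
$T$. By cyclicity of the trace, $eE_\infty(F)e$ is therefore the increasing union of the
images of the maps
\[\langle\,\cdot\,\rangle:(\End_A(T)^{\otimes n})^H\ra eE_\infty(F)e.\]
Cyclicity also shows that $\langle c'c-c\,{}^{\gamma_j}c'\rangle=0$ if $c'\in\End_H(T)$
acts on the $j$th factor.

The function $\hol\langle c\rangle$ on $G_F$ is
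$(x_1,\ldots,x_n)\mapsto\tr((x_1\otimes\ldots\otimes x_n)c)$. Identify $Hg_j$ with $H$,
and multiply the $j$th factor $\End_A(T)$ on the left by $g_j$. The elements
$c'c-c\,{}^{\gamma_j}c'$ become commutators, and $H$ acts through
$h\mapsto(g_jhg_j^{-1},h)$. Applying Lemma~\ref{lemma_coend} to the $n$ factors in turn,
we find that $\hol\circ\langle\,\cdot\,\rangle$ has image
$(O_\pi(\Of(H))^{\otimes n})^H$ and that these elements span its kernel. So $\hol$ maps
the image of $\langle\,\cdot\,\rangle$ bijectively onto $(O_\pi(\Of(H))^{\otimes n})^H$.
It remains to take the union over $\pi$.
\end{proof}

\section{Cutting invariant tensors}
\label{Cut}

Only $H$ plays a role in this section. Let $U$ be a tilting lattice. For a finite set
$I$, let $U_I$ be the tensor product of copies of $U$ indexed by $I$. Given a tilting
lattice $T$, put $C(I)=\Hom_H(T,U_I\otimes T)$ and $C=C(\emptyset)$. Composition defines
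associative products $C(I_1)\otimes_CC(I_2)\ra C(I_1\sqcup I_2)$.

\begin{thm}\label{thm_cut}
Let $U$ and $M$ be tilting lattices. There exist a tilting lattice $T$ having $M$ as a
direct summand and an integer $N\geq1$ such that, whenever $|I|>N$, the sequence
\[\bigoplus C(I_1)\otimes_CC(I_2)\otimes_CC(I_3)\ra
\bigoplus C(I_1)\otimes_CC(I_2)\ra C(I)\ra0\]
is exact. The sums run over the ordered partitions of $I$ into nonempty sets, and the maps
are $x\otimes y\otimes z\mapsto xy\otimes z-x\otimes yz$ and $x\otimes y\mapsto xy$.
\end{thm}

We will place this sequence at the end of a bar complex, and compare the bar complexes of
the Levi subgroups of $H$. The case of a torus is the following lemma.

\begin{lemma}\label{lemma_poset}
Let $\Vf\subset\Q^s$ be finite and $j\geq-1$. There is an integer $N\geq1$ with the
following property. Let $(v_x)_{x\in I}$ be a finite family in $\Vf$ with $|I|>N$, and
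write $v_S=\sum_{x\in S}v_x$. Let $c\in(\Q\cup\{\infty\})^s$ satisfy $0\leq c$ and
$v_I\leq c$ in each coordinate. Then the order complex of
\[\Pf=\{S\mid\emptyset\neq S\subsetneq I,\ v_S\leq c\}\]
has no reduced homology in degrees $\leq j$.
\end{lemma}

\begin{proof}
For each closed orthant of $\Q^s$, the multisets in $\Vf$ whose sum lies in it form a
finitely generated monoid, by Gordan's lemma. Let $g\geq1$ bound the sizes of the
generators of these monoids. Every $S\subset I$ is then a disjoint union of blocks of size
$\leq g$ whose sums lie in one orthant. The sum over any union of blocks lies between $0$
and $v_S$ in each coordinate. By keeping the blocks that meet a given subset, we obtain:
\begin{itemize}
\item[($*$)] If $X\subset S$ and $v_S\leq c$, there is $X\subset S'\subset S$ with
$v_{S'}\leq c$ and $|S'|\leq g|X|$.
\end{itemize}

For $X\neq\emptyset$, put $\Pf_X=\{S\in\Pf\mid S\supset X\}$. We prove by induction on $j$
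that $\Pf_X$ has no reduced homology in degrees $\leq j$ if $|I|>g|X|(2g)^{j+1}$. By ($*$)
for $S=I$, it is nonempty, which is the case $j=-1$. By ($*$) again, its order complex is
covered by those of the $\Pf_{S'}$ with $S'\in\Pf_X$ and $|S'|\leq g|X|$. These are cones.
For $1\leq t\leq j+1$, an intersection of $t+1$ of them is a $\Pf_{X'}$ with
$|X'|\leq(t+1)g|X|\leq(2g)^t|X|$, so it has no reduced homology in degrees $\leq j-t$. The
Mayer--Vietoris spectral sequence completes the induction.

The same spectral sequence, for the covering of $\Pf$ by the $\Pf_{\{x\}}$, proves the
lemma with $N=g(2g)^{j+1}$.
\end{proof}

Let $\alpha_1,\ldots,\alpha_r$ be the simple roots and $h_1,\ldots,h_r$ the dual basis of
the rational span of the coroots. Let $h_{r+1},\ldots,h_s$ consist of a basis of the
central cocharacters and of their negatives. We view the $h_a$ as linear forms on weights.
Fix $c_0\geq0$ such that $h_a\leq c_0$ on the weights of $M$ for $a>r$. For $\nu$ in the
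root lattice, let $\Omega(\nu)$ be the set of weights $\xi$ such that
\[h_a(\xi)\leq h_a(\nu)\ \text{ for }a\leq r,\qquad h_a(\xi)\leq c_0\ \text{ for }a>r.\]
It contains finitely many dominant weights, and it is a \emph{lower set}, that is, it is
stable under subtracting positive roots.

Let $L=L_J$ be the standard Levi subgroup attached to $J\subset\{1,\ldots,r\}$, and let
$\Omega$ be a lower set. For an $L$-module $Z$, let $O_\Omega(Z)$ be the largest submodule
with all its weights in $\Omega$. This is the truncation of (T3) for the set of
$L$-dominant elements of $\Omega$. Let $W^*$ and $Z$ be good for $L$. We say that
$f\in\Hom_L(W,U_I\otimes Z)$ is \emph{$\Omega$-bounded at} $S\subset I$ if its image lies in
$U_{I\setminus S}\otimes O_\Omega(U_S\otimes Z)$. Equivalently, its image lies in
$U_{I\setminus S}\otimes\bigoplus_{\xi\in\Omega}(U_S\otimes Z)_\xi$, because the image of the
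associated map $U_{I\setminus S}^*\otimes W\ra U_S\otimes Z$ is a submodule.

For $I\neq\emptyset$, we define a chain complex $K^L_\Omega(I;W,Z)$ in degrees $t\geq1$. Its
term of degree $t$ is the direct sum, over the chains
$\emptyset=S_0\subsetneq S_1\subsetneq\ldots\subsetneq S_t=I$, of the modules of maps $f$ that
are $\Omega$-bounded at $S_1,\ldots,S_{t-1}$. The differential is the alternating sum of the
inclusions obtained by omitting one of $S_1,\ldots,S_{t-1}$. With $I_a=S_a\setminus S_{a-1}$,
the summand attached to a chain is
\begin{equation}\label{eq_nest}
\Hom_L\bigl(W,U_{I_t}\otimes O_\Omega(U_{I_{t-1}}\otimes\cdots\otimes
O_\Omega(U_{I_1}\otimes Z)\cdots)\bigr).
\end{equation}
By (T1)--(T3), the complex is exact in $W$ and in $Z$, and it commutes with base change. We
call a complex \emph{$j$-acyclic} if it has no homology in degrees $\leq j$.

Until the end of the proof of Proposition~\ref{prop_acyclic}, we work over a residue field of
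$A$. For $L$-dominant weights $\lambda$ and $\mu$, not necessarily in $\Omega$, we write
$K^L_\Omega(I;\lambda,\mu)$ for the complex with $W=\Delta_L(\lambda)$ and $Z=\nabla_L(\mu)$.
The \emph{leading term} of $f:\Delta_L(\lambda)\ra U_I\otimes\nabla_L(\mu)$ is the element of
$(U_I)_{\lambda-\mu}$ obtained by evaluating $f$ on the highest weight vector and projecting
$\nabla_L(\mu)$ to its highest weight line. It determines $f$, by Frobenius reciprocity and
because the highest weight vector generates $\Delta_L(\lambda)$ under the negative Borel
subgroup.

Let $i\in J$ and $L'=L_{J\setminus\{i\}}$. The parts of $\Delta_L(\lambda)$ and $\nabla_L(\mu)$
on which $h_i$ is maximal are the $L'$-summands $\Delta_{L'}(\lambda)$ and $\nabla_{L'}(\mu)$
(\cite[II.5.21]{Jantzen}). Passing to these summands preserves leading terms and boundedness.
So we have an inclusion of complexes
\begin{equation}\label{eq_incl}
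K^L_\Omega(I;\lambda,\mu)\subset K^{L'}_\Omega(I;\lambda,\mu).
\end{equation}
Fix $b\geq1$ such that $|h_a(\eta)|\leq b$ and $|\langle\eta,\alpha_a^\vee\rangle|\leq b$ for
all $a\leq r$ and all weights $\eta$ of $U$.

\begin{lemma}\label{lemma_Levi}
If $\langle\lambda,\alpha_i^\vee\rangle$ or $\langle\mu,\alpha_i^\vee\rangle$ is at least
$3b|I|$, then \eqref{eq_incl} is an equality.
\end{lemma}

\begin{proof}
We first show that the injection
\begin{equation}\label{eq_Levi}
\Hom_L(\Delta_L(\lambda),U_I\otimes\nabla_L(\mu))\ra
\Hom_{L'}(\Delta_{L'}(\lambda),U_I\otimes\nabla_{L'}(\mu))
\end{equation}
is bijective as soon as $\langle\lambda,\alpha_i^\vee\rangle\geq2b|I|$. Let $P\subset L$ be
the parabolic subgroup generated by $L'$ and the negative Borel subgroup, and put
$Z=U_I\otimes\nabla_{L'}(\mu)$. By Frobenius reciprocity, the source is
$\Hom_P(\Delta_L(\lambda),Z)$. We may assume that $\lambda$ is a weight of $Z$. Then every
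weight $\eta$ of $Z$ satisfies $h_i(\lambda-\eta)\leq2b|I|$. On the other hand, every weight
$\eta$ of the kernel of the surjection
\[\Dist(P)\otimes_{\Dist(L')}\Delta_{L'}(\lambda)\ra\Delta_L(\lambda)\]
satisfies $h_i(\lambda-\eta)>\langle\lambda,\alpha_i^\vee\rangle$. Indeed, the characters of
both sides are independent of the field, and in characteristic $0$ the kernel is generated by
a vector of weight $\lambda-(\langle\lambda,\alpha_i^\vee\rangle+1)\alpha_i$. So an $L'$-map
$\Delta_{L'}(\lambda)\ra Z$ extends to a map on $\Delta_L(\lambda)$ that commutes with
$\Dist(P)$, hence with $P$.

By \eqref{eq_nest}, the dimension of the summand of $K^L_\Omega(I;\lambda,\mu)$ attached to a
chain is
\[\sum\ \prod_{a=1}^t\dim\Hom_L(\Delta_L(\lambda_a),U_{I_a}\otimes\nabla_L(\lambda_{a-1})),\]
where $\lambda_0=\mu$, $\lambda_t=\lambda$, and the other $\lambda_a$ run over the
$L$-dominant elements of $\Omega$. The same formula holds for $L'$. In a nonzero term of either
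sum, $\lambda_a-\lambda_{a-1}$ is a weight of $U_{I_a}$, so
$\langle\lambda_a,\alpha_i^\vee\rangle\geq2b|I|$ for all $a$. Hence all the $\lambda_a$ are
$L$-dominant, and the two sums agree by \eqref{eq_Levi}.
\end{proof}

Now let $\Omega'=\Omega(\nu)$ and $\Omega=\Omega(\nu+\alpha_i)$, with
$\langle\nu,\alpha_i^\vee\rangle\geq0$. We have
$\alpha_i^\vee=\sum_{a\leq r}\langle\alpha_a,\alpha_i^\vee\rangle h_a$, and the coefficients
with $a\neq i$ are $\leq0$. Therefore
\begin{equation}\label{eq_face}
\langle\xi,\alpha_i^\vee\rangle\geq\langle\nu,\alpha_i^\vee\rangle
\qquad\text{for all }\xi\in\Omega\setminus\Omega'.
\end{equation}
In particular, the set $\Sigma$ of $L$-dominant elements of $\Omega\setminus\Omega'$ is also
the set of its $L'$-dominant elements. Put $\overline K{}^L=K^L_\Omega/K^L_{\Omega'}$, and
similarly for $L'$.

\begin{lemma}\label{lemma_filt}
The complex $\overline K{}^L(I;\lambda,\mu)$ has a finite filtration whose nonzero graded
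pieces are the nonzero complexes among
\[K^L_{\Omega'}(I\setminus S;\lambda,\xi)\otimes K^L_\Omega(S;\xi,\mu),
\qquad\emptyset\neq S\subsetneq I,\quad\xi\in\Sigma.\]
The same holds for $L'$. The map $\overline K{}^L\ra\overline K{}^{L'}$ respects the
filtrations, and on graded pieces it is the tensor product of the inclusions \eqref{eq_incl}.
In particular, it is injective.
\end{lemma}

\begin{proof}
The definition of the complexes still makes sense if each subset $S$ is given its own lower
set $\Omega_S$. Start with $\Omega_S=\Omega$ for all $S$, and treat the subsets in order of
decreasing size. For a given $S$, remove the elements of $\Omega\setminus\Omega'$ from
$\Omega_S$ one at a time, in order of decreasing $h_1+\ldots+h_r$. Each is maximal when it is
removed. After finitely many removals, no weight of $U_S\otimes\nabla_L(\mu)$ is left in
$\Omega_S\setminus\Omega'$, and we may replace $\Omega_S$ by $\Omega'$. This defines compatible
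filtrations for $L$ and $L'$.

Removing $\xi$ from $\Omega_S$ affects only the chains through $S$. It has no effect unless
$\xi\in\Sigma$, since a maximal weight of a module is dominant. At that stage, the sets strictly
containing $S$ carry $\Omega'$, and those strictly contained in $S$ carry $\Omega$. Inserting
the exact sequence of (T3) in \eqref{eq_nest} identifies the quotient with the stated tensor
product. On leading terms, the quotient map is the projection
\[(U_I)_{\lambda-\mu}\ra(U_{I\setminus S})_{\lambda-\xi}\otimes(U_S)_{\xi-\mu}.\]
This description is the same for all chains through $S$, and for $L$ and $L'$. So the
identification is compatible with the differentials, with the usual signs, and with
\eqref{eq_incl}.
\end{proof}

Let $N$ be given by Lemma~\ref{lemma_poset} for $j=r$ and for the set of vectors
$(h_a(\eta))_{a\leq s}$, where $\eta$ runs over the weights of $U$. Let $\kappa\geq0$ bound all
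the $|\langle\beta,\alpha_a^\vee\rangle|$, for $\beta$ between $0$ and the sum of the positive
roots. The constants $b$, $N$ and $\kappa$ do not depend on the residue field.

\begin{prop}\label{prop_acyclic}
Suppose that $\langle\nu,\alpha_a^\vee\rangle\geq3bN+\kappa|J|$ for all $a\in J$. If $|I|>N$ and
$\lambda,\mu\in\Omega(\nu)$ are $L_J$-dominant, then $K^{L_J}_{\Omega(\nu)}(I;\lambda,\mu)$ is
$(r+2-|J|)$-acyclic.
\end{prop}

\begin{proof}
Write $L=L_J$ and $j=r+2-|J|$. Let $\Omega_\infty\supset\Omega(\nu)$ be the lower set obtained by
dropping the inequalities indexed by $J$. We first check that
$K^L_{\Omega_\infty}(I;\lambda,\mu)$ is $(r+2)$-acyclic. The forms $h_a$ with $a\notin J$ vanish on
the roots of $L$. So they are constant on the weights of $\Delta_L(\lambda)$ and of
$\nabla_L(\mu)$, and their values $v$ decompose the $L$-module $U$ as $\bigoplus U^v$. Accordingly,
the complex is a direct sum over families $(v_x)_{x\in I}$. Each summand is the tensor product of
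$\Hom_L(\Delta_L(\lambda),\bigotimes_xU^{v_x}\otimes\nabla_L(\mu))$ and of the augmented chain
complex, shifted up by $2$, of a poset $\Pf$ as in Lemma~\ref{lemma_poset}, with $c_a=\infty$ for
$a\in J$. We have $0\leq c$ because $\mu\in\Omega_\infty$. If the first factor is nonzero, we have
$v_I\leq c$ because $\lambda\in\Omega_\infty$. So the lemma applies.

This settles the case $J=\emptyset$, and we continue by induction on $|J|$. Write the sum of the
positive roots of $L$ as a sum of simple roots, and add these to $\nu$ one at a time, periodically.
We get weights $\nu=\nu_0,\nu_1,\ldots$ such that $\bigcup_n\Omega(\nu_n)=\Omega_\infty$ and
\[\langle\nu_n,\alpha_a^\vee\rangle\geq3bN+\kappa(|J|-1)\qquad\text{for all $n$ and all }a\in J.\]
We prove that $K^L_{\Omega(\nu_n)}(I;\lambda,\mu)$ is $j$-acyclic for all $n$ and all $L$-dominant
$\lambda,\mu\in\Omega(\nu_n)$, by a second induction, on $|I|>N$.

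Fix $n$, write $\nu_{n+1}=\nu_n+\alpha_i$, and use the notation of Lemma~\ref{lemma_filt} with
$\Omega'=\Omega(\nu_n)$ and $\Omega=\Omega(\nu_{n+1})$. The first induction hypothesis applies to
$L'$ and to both of these sets. Put
\[Y_\Omega=K^{L'}_\Omega/K^L_\Omega,\qquad Y_{\Omega'}=K^{L'}_{\Omega'}/K^L_{\Omega'},\qquad
\overline Y=\overline K{}^{L'}/\overline K{}^L.\]
By Lemma~\ref{lemma_filt}, we have an exact sequence
$0\ra Y_{\Omega'}\ra Y_\Omega\ra\overline Y\ra0$. We evaluate these complexes at triples
$(I';\lambda',\mu')$, where $\lambda',\mu'\in\Omega$ are $L$-dominant. Call a triple \emph{special} if
$|I'|<|I|$ and one of $\lambda',\mu'$ lies in $\Sigma$.

At a special triple, $Y_\Omega$ is $(j+1)$-acyclic. Indeed, if $|I'|\leq N$, it is zero by
\eqref{eq_face} and Lemma~\ref{lemma_Levi}. If $|I'|>N$, then $K^{L'}_\Omega$ is $(j+1)$-acyclic by the
first induction hypothesis, and $K^L_\Omega$ is $j$-acyclic by the second.

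Next we claim that $\overline Y$ is $(j+2)$-acyclic at every triple with $|I'|\leq|I|$, and that
$Y_{\Omega'}$ is $(j+1)$-acyclic at every special triple. For a given size of $I'$, the first assertion
implies the second, by the exact sequence and the previous paragraph. So it is enough to deduce the
first from the second for smaller sizes. By Lemma~\ref{lemma_filt}, the complex $\overline Y$ is an
iterated extension of complexes
\[Y_{\Omega'}(I'\setminus S;\lambda',\xi)\otimes K^L_\Omega(S;\xi,\mu')
\quad\text{and}\quad
K^{L'}_{\Omega'}(I'\setminus S;\lambda',\xi)\otimes Y_\Omega(S;\xi,\mu'),\]
with $\xi\in\Sigma$. In each product, the factor $Y$ is evaluated at a special triple of smaller size,
so it is $(j+1)$-acyclic. The other factor lives in degrees $\geq1$. The claim follows from the
K\"unneth formula.

Finally, consider $(I;\lambda,\mu)$ with $\lambda,\mu\in\Omega'$. Both $K^{L'}_\Omega$ and
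$K^{L'}_{\Omega'}$ are $(j+1)$-acyclic, hence so is $\overline K{}^{L'}$. As $\overline Y$ is
$(j+2)$-acyclic, $\overline K{}^L$ is $(j+1)$-acyclic. So the inclusion
\[K^L_{\Omega(\nu_n)}(I;\lambda,\mu)\subset K^L_{\Omega(\nu_{n+1})}(I;\lambda,\mu)\]
is an isomorphism on homology in degrees $\leq j$. The same holds for all the subsequent inclusions.
Their union is $K^L_{\Omega_\infty}(I;\lambda,\mu)$, which is $j$-acyclic by the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cut}]
Let $\nu$ be a multiple of the sum of the positive roots, so large that $\Omega=\Omega(\nu)$ contains
the weights of $M$ and that Proposition~\ref{prop_acyclic} applies to $L_J=H$. Let $\pi$ be the set of
dominant weights in $\Omega$, and put $T=M\oplus\bigoplus_{\lambda\in\pi}T(\lambda)$. Let $|I|>N$. By the
proposition and exactness in $W$ and $Z$, the complex $K^H_\Omega(I;T,T)$ is $2$-acyclic modulo every
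maximal ideal of $A$. It consists of free modules of finite rank, so it is $2$-acyclic. By
\eqref{eq_nest} and repeated use of Lemma~\ref{lemma_cut}(ii), with $W=U_{I_a}^*\otimes T$, its term of
degree $t$ is $\bigoplus C(I_1)\otimes_C\ldots\otimes_CC(I_t)$, and its differential is the alternating sum
of the products of adjacent factors.
\end{proof}

\section{Diagrams and their relations have bounded width}
\label{Width}

We apply Theorem~\ref{thm_cut} twice, first to the constants and then to the group elements and the
relations that they satisfy.

\begin{lemma}\label{lemma_fg}
There is an integer $k_1$ such that all constants are obtained from the constants
$V^{\otimes a}\ra V^{\otimes b}$ with $a,b\leq k_1$ by linear combinations, composites and tensor products.
\end{lemma}

\begin{proof}
If $k_1\geq2$ and $k_1\geq u+1$, we obtain all permutations, as well as an extension of the evaluation
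$V^*\otimes V\ra A$ to $V^{\otimes(u+1)}$. By duality, it then suffices to obtain the maps
$A\ra V^{\otimes m}$. Apply Theorem~\ref{thm_cut} with $U=V$ and $M=A$. By induction on $|I|$, every element
of $C(I)$ is a sum of products of elements of modules $C(I')$ with $|I'|\leq N$. So if $T$ is a summand of
$V^{\otimes u'}$, it is enough to require also that $k_1\geq N+u'$.
\end{proof}

Let $\Phi$ be a functor from groups over $Q$ to $A$-algebras. We say that $\Phi$ is \emph{finitely presented}
if there are finitely many elements $x_j\in\Phi(F^{(j)})$, with $F^{(j)}$ free of finite rank, with the
following two properties. First, every $\Phi(\Gamma)$ is generated by the images of the $x_j$ under the
morphisms $F^{(j)}\ra\Gamma$. Second, there are finitely many relations between these generators, each written
for a free group $F$ of finite rank, whose images under the morphisms $F\ra\Gamma$ are defining relations for
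every $\Phi(\Gamma)$.

\begin{prop}\label{prop_fp}
Every tilting lattice $M$ is a direct summand of a tilting lattice $T$ such that
$\Gamma\mapsto\End_{\Ef(\Gamma)}(T)$ is finitely presented.
\end{prop}

\begin{proof}
Put $U_0=V^*\otimes V$. Let $\Ff$ be the category whose objects are the tilting lattices, and whose morphisms
are the coinvariants
\[\Ff(W,Z)=\bigoplus_{m\geq0}\bigl(A[\Gamma^m]\otimes
\Hom_H(W,U_0^{\otimes m}\otimes Z)\bigr)_{\Sgoth_m}.\]
Composition and tensor product juxtapose the factors $U_0$ together with their labels in $\Gamma$. This is the
symmetric monoidal category obtained from the tilting lattices by freely adjoining, for each $\gamma\in\Gamma$,
a morphism $U_0\ra A$, or equivalently an endomorphism $[\gamma]$ of $V$. Let $\If$ be the tensor ideal
generated by
\begin{equation}\label{eq_rel}
[1]-\id,\qquad[\gamma][\delta]-[\gamma\delta],\qquad
[\gamma]^{\otimes b}\circ c-{}^\gamma c\circ[\gamma]^{\otimes a},
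\end{equation}
where $\gamma,\delta\in\Gamma$ and $c$ runs over bases of the modules $\Hom_H(V^{\otimes a},V^{\otimes b})$ with
$a,b\leq k_1$. By Lemma~\ref{lemma_fg}, the last expression lies in $\If$ for every constant $c$. So (E1)--(E3)
hold in $\Ff/\If$ for the morphisms $[\gamma_1]\otimes\ldots\otimes[\gamma_a]$. We obtain monoidal functors in both
directions between $\Ff/\If$ and $\Ef(\Gamma)$, which are inverse on generators. Hence $\Ef(\Gamma)=\Ff/\If$.

By duality, we can replace the generators \eqref{eq_rel} by morphisms $\varrho:U_j\ra A$, where $U_1,\ldots,U_n$
are finitely many tilting lattices independent of $\Gamma$. Then $\If(W,Z)$ is spanned by the morphisms
$(\varrho\otimes\id_Z)\circ f$ with $f\in\Ff(W,U_j\otimes Z)$, since these span a tensor ideal.

Apply Theorem~\ref{thm_cut} to $M$ and $U=U_0\oplus\ldots\oplus U_n$. Its exact sequence is a direct sum of exact
sequences, one for each choice of a summand of $U$ at each element of $I$. Let $P=\bigoplus_mP_m$ be the graded
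algebra $\Ff(T,T)$, so that $P_0=C$, and let $P_+$ be its part of positive degree. For $m>N$, take
$I=\{1,\ldots,m\}$ and choose $U_0$ everywhere. Tensoring with $A[\Gamma^m]$ and taking coinvariants gives an exact
sequence
\[(P_+\otimes_CP_+\otimes_CP_+)_m\ra(P_+\otimes_CP_+)_m\ra P_m\ra0.\]
By induction on $m$, it follows that $P$ is presented by the module $P_0\oplus\ldots\oplus P_N$, its unit and its
products of total degree $\leq N$. Explicitly, the generators are the $(\gamma_1,\ldots,\gamma_m)\otimes f$, with
$m\leq N$ and $f$ in a basis of $\Hom_H(T,U_0^{\otimes m}\otimes T)$. The relations describe the unit, the action of
$\Sgoth_m$ and these products. So $P$ is a finitely presented functor of $\Gamma$.

Now choose a summand $U_j$ with $j\geq1$ at one element of $I$, and $U_0$ at the others. We see that each map
$T\ra U_0^{\otimes m}\otimes U_j\otimes T$ is a sum of products of maps having at most $N$ factors $U_0$ or $U_j$. In
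each product, exactly one map carries $U_j$. Hence $\If(T,T)$ is generated, as a two-sided ideal of $P$, by the
$(\varrho\otimes\id_T)\circ f$ with $f\in\Ff(T,U_j\otimes T)$ of degree $<N$. These elements are linear combinations of
specializations of finitely many elements written for free groups of rank $\leq N+1$. So $P/\If(T,T)$ is finitely
presented.
\end{proof}

\begin{thm}\label{thm_width}
For every integer $k$, there is an integer $k'\geq k$ such that, for all $\Gamma$:
\begin{enumerate}
\item every morphism $V^{\otimes a}\ra V^{\otimes b}$ of $\Ef_\infty(\Gamma)$ with $a,b\leq k$ comes from
$\Ef_{k'}(\Gamma)$;
\item every element of $E_k(\Gamma)$ that vanishes in $E_\infty(\Gamma)$ vanishes in $E_{k'}(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T=M_k\oplus T'$ be given by Proposition~\ref{prop_fp}. The lattice $T'$ is a summand of $V^{\otimes a}$ for some
$a>k$, because all its multiples are summands of tensor powers of $V$. So
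$\End_{\Ef(\Gamma)}(T)=pE_\infty(\Gamma)p$, where $p$ is a constant idempotent that is the identity on $M_k$.

We have $E_\infty(F)=\varinjlim_{k'}E_{k'}(F)$ for every $F$. So, for $k'$ large, the finitely many generators of the
presentation lift to the algebras $pE_{k'}(F^{(j)})p$. After increasing $k'$, the lifts satisfy the finitely many
relations. They define morphisms of algebras
\[s:pE_\infty(\Gamma)p\ra pE_{k'}(\Gamma)p,\]
which are natural in $\Gamma$ and are sections of the canonical maps. This proves (i).

There are now two natural morphisms $E_k(\Gamma)\ra E_{k'}(\Gamma)$: the canonical one, and the one that factors through
$s$. They agree in $E_\infty(\Gamma)$. After increasing $k'$, they agree on a basis of $\End_H(M_k)$ when $\Gamma$ is
trivial, and on $\gamma_{(1)}$ for each of the finitely many free groups over $Q$ on one generator $\gamma$. By naturality,
they agree for every $\Gamma$. This proves (ii).
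\end{proof}

\section{From $G$-determinants to $G$-pseudocharacters}
\label{Main}

We can now prove the comparison theorem, for $A$ and $G$ as in Section~\ref{Tilt} and any tilting generator $V$.

\begin{thm}\label{thm_main}
If $k$ is large enough in terms of $G$ and $V$, and $k'$ is large enough in terms of $G$, $V$ and $k$, then the following
statements hold for every group $\Gamma$ over $Q$.
\begin{enumerate}
\item The ring $R_\Gamma$ is isomorphic, through $\hol$, to the image of $eE_k(\Gamma)e$ in $E_{k'}(\Gamma)$.
\item The morphism $\alpha_k$ is an isomorphism from $\LPC_{\Gamma,G}$ to the scheme $\Det_{\Gamma,G}$ of $G$-determinants of
level $(k,k')$. It sends $\Theta_\rho$ to $D_\rho$ for every $\rho:\Gamma\ra G(B)$.
\item Let $D$ be any $B$-valued determinant on $E_{k'}(\Gamma)$ for which $e$ has rank one. There is a unique
$\Theta_D\in\LPC_{\Gamma,G}(B)$ such that $\Theta_D(\hol(z))=\Lambda_1(z)$ for all $z\in eE_k(\Gamma)e$. The map
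$D\mapsto\Theta_D$ is left inverse to $\alpha_{k'}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop_hol} and Theorem~\ref{thm_width}(i), applied with $a=b=0$, the map $\hol:eE_k(\Gamma)e\ra R_\Gamma$ is
surjective for all $\Gamma$ once $k$ is large. Put $l=(u+1)k$. By Theorem~\ref{thm_width}(ii), once $k'$ is large, the kernel of
$E_l(\Gamma)\ra E_\infty(\Gamma)$ maps to zero in $E_{k'}(\Gamma)$ for all $\Gamma$. This gives (i).

Point (iii) follows from (i), because $\Lambda_1$ is a morphism of algebras on $eE_{k'}(\Gamma)e$ and $\Lambda_1^\univ=\hol$ on
closed diagrams.

We prove (ii). The regular functions $\Lambda_1(z)$, for $z\in eE_k(\Gamma)e$, pull back under $\alpha_k$ to all the elements of
$R_\Gamma$. So $\alpha_k$ is a closed immersion, and we must find its image. Let $F$, $i$, $x$ and $z$ be as in (GD2). We have
$\hol(\Tr(x))=\Lambda_1^\univ(x)$, so Newton's formula gives
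\[\hol\Bigl(\sum_{\sigma\in\Sgoth_i}\sgn(\sigma)\Tr^\sigma(x)\Bigr)=i!\,\Lambda_i^\univ(x).\]
The ring $R_F$ has no $\Z$-torsion. By Proposition~\ref{prop_hol} and the choice of $k'$, the equation in $E_{k'}(F)$ that appears
in (GD2) is therefore equivalent to
\begin{equation}\label{eq_hol}
\hol(z)=\Lambda_i^\univ(x).
\end{equation}
It follows that $D^\univ$ satisfies (GD2), and it clearly satisfies (GD1).

Conversely, let $D\in\Det_{\Gamma,G}(B)$ and $\varphi:F\ra\Gamma$. By (GD1), the map $z\mapsto\Lambda_1(\varphi(z))$ is a morphism of
algebras $eE_k(F)e\ra B$. By (GD2) for $i=1$ and $x=0$, it kills the kernel of the surjection $\hol$, so it factors through $R_F$.
The resulting morphisms $R_F\ra B$ are compatible and define $\Theta:R_\Gamma\ra B$. Given $x\in E_k(F)$ and $i\geq1$, choose $z$
satisfying \eqref{eq_hol}. By (GD2),
\[\Lambda_i(\varphi(x))=\Lambda_1(\varphi(z))=\Theta(\Lambda_i^\univ(\varphi(x))).\]
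Every element of $E_k(\Gamma)$ has the form $\varphi(x)$. So $D$ and $\alpha_k(\Theta)$ have the same characteristic polynomials, and
they are equal.
\end{proof}

\begin{rmk}
If $B$ has no $\Z$-torsion, it suffices to impose (GD2) for $i=1$. That case produces $\Theta$ and shows that $D$ and
$\alpha_k(\Theta)$ have the same trace, and Newton's formula then gives the other coefficients.
\end{rmk}

In the next statement, $\Gamma*F_2$ is regarded as an abstract group.

\begin{coro}\label{cor_F2}
There exist a representation $\iota:G\ra\GL_d$ and matrices $y_1,y_2\in\GL_d(A)$ with the following properties.
\begin{enumerate}
\item For $F$ free of rank $n$, the $A$-module $R_F=\Of(G_F)^H$ is spanned by the functions
$(g_1,\ldots,g_n)\mapsto\tr w(\iota(g_1),\ldots,\iota(g_n),y_1,y_2)$, for $w\in F*F_2$.
\item For every $\Gamma$, there is a closed immersion $\LPC_{\Gamma,G}\ra\Det_{\Gamma*F_2,d}$ that sends $\Theta_\rho$ to the determinant
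of the representation of $\Gamma*F_2$ given by $\iota\circ\rho$, $y_1$ and $y_2$.
\end{enumerate}
\end{coro}

\begin{proof}
Take $k$ as in Theorem~\ref{thm_main}. Let $c_0,\ldots,c_t$ generate the algebra $C=\End_H(M_k)$, with $c_0=c_t=1$, and put $m=2t+2$.
Denote by $\epsilon_{i,j}$, for $i,j\in\Z/m\Z$, the matrix units of $\Mat_m(C)=\End_H(M_k^{\oplus m})$. Set
\[y_1=\sum_j\epsilon_{j,j+1},\qquad y=\sum_{j=0}^tc_j\epsilon_{j,t+1+j},\qquad y_2=1+y.\]
Then $y^2=0$, so $y_2$ is invertible, and $yy_1y=\epsilon_{t,t+1}$. Hence the algebra generated by $y_1$ and $y_2$ contains all the matrix
units and all the $c_j$, and is equal to $\Mat_m(C)$.

Let $\iota$ be the representation of $G$ on $M_k^{\oplus m}$ in which $G$ acts on the first factor of each $V^{\otimes a}$ with $a\geq1$, and
trivially on $V^{\otimes0}$. Conjugating $\rho$ by an element of $H$ conjugates the representation $(\iota\circ\rho,y_1,y_2)$ by the usual
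action of that element on $M_k^{\oplus m}$. So the functions in (i) are invariant, and the construction of Proposition~\ref{prop_alpha}
gives the morphism in (ii).

The morphism $A[F*F_2]\ra\Mat_m(E_k(F))$ defined by the $\gamma_{(1)}$, $y_1$ and $y_2$ is surjective. For $z\in eE_k(F)e$, a preimage of
$z\epsilon_{0,0}$ has trace $\hol(z)$. As $\hol$ is surjective, we get (i). Taking the colimit over $F\ra\Gamma$ shows that the traces span
$R_\Gamma$, which gives (ii).
\end{proof}

\begin{rmk}
We have not tried to make $k$ and $k'$ small, and we do not know whether $eE_k(\Gamma)e$ is itself isomorphic to $R_\Gamma$ for large $k$. For
$\GL_d$, the theorem of Emerson and Morel shows that the standard representation and $k=1$ already suffice (Example~\ref{ex_GL}). Our argument
neither uses nor recovers these optimal choices.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Baez}
John C. Baez.
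\newblock Spin networks in gauge theory.
\newblock {\em Adv. Math.}, 117(2):253--272, 1996.

\bibitem{Chenevier}
Ga\"etan Chenevier.
\newblock The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings.
\newblock In {\em Automorphic forms and Galois representations, Volume 1}, pages 221--285. Cambridge University Press, 2014.

\bibitem{Donkin1}
Stephen Donkin.
\newblock Invariants of several matrices.
\newblock {\em Invent. Math.}, 110(2):389--401, 1992.

\bibitem{Donkin2}
Stephen Donkin.
\newblock Invariant functions on matrices.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 113(1):23--43, 1993.

\bibitem{EM}
Kathleen Emerson and Sophie Morel.
\newblock Comparison of different definitions of pseudocharacters.
\newblock arXiv:2310.03869, 2023.

\bibitem{Jantzen}
Jens Carsten Jantzen.
\newblock {\em Representations of algebraic groups}.
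\newblock American Mathematical Society, second edition, 2003.

\bibitem{Lafforgue}
Vincent Lafforgue.
\newblock Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale.
\newblock {\em J. Amer. Math. Soc.}, 31(3):719--891, 2018.

\bibitem{Larsen}
Michael Larsen.
\newblock On the conjugacy of element-conjugate homomorphisms.
\newblock {\em Israel J. Math.}, 88:253--277, 1994.

\bibitem{MQ}
Mohamed Moakher and Julian Quast.
\newblock Symplectic determinant laws and invariant theory.
\newblock arXiv:2310.15822, 2023.

\bibitem{Quast}
Julian Quast.
\newblock Deformations of $G$-valued pseudocharacters.
\newblock arXiv:2310.14886, 2023.

\bibitem{Sikora}
Adam S. Sikora.
\newblock $SL_n$-character varieties as spaces of graphs.
\newblock {\em Trans. Amer. Math. Soc.}, 353(7):2773--2804, 2001.

\bibitem{Taylor}
Richard Taylor.
\newblock Galois representations associated to Siegel modular forms of low weight.
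\newblock {\em Duke Math. J.}, 63(2):281--332, 1991.

\bibitem{Weidner}
Matthew Weidner.
\newblock Pseudocharacters of classical groups.
\newblock arXiv:1809.03644, 2018.

\bibitem{Wiles}
Andrew Wiles.
\newblock On ordinary $\lambda$-adic representations associated to modular forms.
\newblock {\em Invent. Math.}, 94(3):529--573, 1988.

\bibitem{Zubkov}
A. N. Zubkov.
\newblock Invariants of an adjoint action of classical groups.
\newblock {\em Algebra and Logic}, 38(5):299--318, 1999.

\bibitem{Skein}
{\em Division algebras for quantized character varieties and higher-rank skein unicity on closed surfaces}.
\newblock arXiv:2612.37464, 2026.

\end{thebibliography}

\end{document}
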